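\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathbb B}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\up}{{\mathrm{up}}}

\begin{document}

\title[Sparse domination without maximal functions]{Sparse domination of weighted composition operators without maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu, Li, Shi and Wick that sparse forms over Carleson boxes characterize the bounded weighted composition operators between weighted Bergman spaces. One direction is the sub-mean value inequality on a single disc. The other is H\"older's inequality followed by a geometric series. No reproducing formula, Whitney decomposition or maximal theorem is used. The same two estimates give their compactness criterion and their weighted inequality, on the upper half-plane and on the unit ball, for a wider range of exponents. We also show that one endpoint in the original statements has to be excluded.
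\end{abstract}

\maketitle

\section{Introduction}

Write $\R^2_+$ for the upper half-plane and $H(\R^2_+)$ for the holomorphic functions on it. Fix $\alpha>-1$ and put $dA_\alpha(z)=\frac{\alpha+1}{\pi}(2\im z)^\alpha dA(z)$, where $dA$ is area measure. For $0<p<\infty$, the \emph{weighted Bergman space} $A^p_\alpha$ consists of those $f\in H(\R^2_+)$ with
$$
\|f\|_{p,\alpha}^p:=\int_{\R^2_+}|f|^p\,dA_\alpha<\infty .
$$
A function $u\in H(\R^2_+)$ and a holomorphic self-map $\varphi$ of $\R^2_+$ determine the \emph{weighted composition operator} $W_{u,\varphi}f=u\cdot(f\circ\varphi)$.

Sparse domination controls an operator by a positive sum of averages. It became a standard tool after Lerner's proof \cite{Le} of Hyt\"onen's $A_2$ theorem \cite{Hy}, and it was applied to the Bergman projection in \cite{PoR,APR,RTW}. Hu, Li, Shi and Wick \cite{HLSW} brought it to weighted composition operators. Their main theorem says that, for suitable $p\le q$ and suitable integers $N$, the operator $W_{u,\varphi}:A^p_\alpha\to A^q_\alpha$ is bounded exactly when
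$$
\|W_{u,\varphi}f\|_{q,\alpha}^q\lesssim \inf_N\sum_{Q}A_\alpha(Q)^{q/p}\langle|f|^N\rangle_Q\langle|f|^{q-N}\rangle_Q .
$$
Here $Q$ runs over the Carleson boxes of three dyadic grids, and the brackets are averages. They also obtained a compactness criterion and a weighted estimate.

The proof in \cite{HLSW} applies the reproducing formula to $f^N$, dominates the kernel by dyadic boxes, cuts each box into Whitney rectangles, and returns to the grids by a second covering argument. The converse uses the Hardy--Littlewood maximal theorem when $p=q$ and its fractional version when $p<q$. Hu and Huo \cite{HH} carried this scheme to strictly pseudoconvex domains. The work closest to ours is that of Keshavarzi \cite{Ke}. For related forms on the ball, in which the averages are taken over Bergman balls, he replaced the reproducing formula by the sub-mean value inequality, applied to each factor. His converse again goes through a fractional maximal theorem.

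Our proof keeps the original forms, whose boxes overlap infinitely often, and has two steps.

\begin{enumerate}
\item[(a)] For each point $z$, one box $Q$ satisfies $|f(z)|^r\lesssim\langle|f|^r\rangle_Q$ for all $r$. So a single term of the form already controls $|f(z)|^q$, and the sparse bound follows by integration.

\item[(b)] H\"older's inequality lets us insert the factor $(\im z/\ell(Q))^\varepsilon$ into the average over $Q$, where $\ell(Q)$ is the side length. The sum over the boxes containing $z$ then becomes a geometric series. This replaces both maximal theorems, and it treats $p=q$ and $p<q$ together.
\end{enumerate}

The devices themselves are classical. Step (a) is the idea used in \cite{Ke}. It goes back to the work of Hastings \cite{Ha} and Luecking \cite{Lu} on Carleson measures, and a version with a maximal function over Carleson boxes appears in \cite{PR}. The inequality proved in step (b) is a known case of the dyadic Carleson embedding theorem, and the power weight is borrowed from the usual proof of Hardy's inequality and from the Schur test of Forelli and Rudin \cite{FR}. What we contribute is the observation that these two steps suffice.

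We quote \cite{HLSW} by the numbering of its arXiv version. We prove its Theorems 4.4--4.6 and 4.9, and their analogs on the ball, except for two implications at the endpoint $N=q$. These are the sufficiency of the sparse bound when $q=1$, and the necessity of the compactness condition when $N=q$. Both are false as stated, as we show by examples. Our theorems allow real $N$, so the choice $N=1/2$ gives correct statements for $q=1$.

Section 2 contains steps (a) and (b), and Section 3 combines them into a Carleson embedding. Section 4 treats boundedness, compactness and the weighted estimate. Section 5 deals with the unit ball, and Section 6 with the endpoint.

We write $a\lesssim b$ if $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. The constant $C$ may depend on the exponents and, from Section 4 on, on the operator. It never depends on the function, the point or the box. The conjugate exponent of $s>1$ is $s'$.

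\section{Preliminary}

The \emph{Carleson box} over an interval $I$ is $Q_I=\{x+iy: x\in I,\ 0<y<|I|\}$. For $Q=Q_I$ we set $\ell(Q)=|I|$ and $Q^{\up}=\{z\in Q:\im z\ge \ell(Q)/2\}$, and we let $a_Q$ be the midpoint of the top side of $Q$. Put $d=\alpha+2$, so that $A_\alpha(Q)\simeq\ell(Q)^d$. For $g\ge0$ and $r>0$, write
$$
\langle g\rangle_{Q,r}=\Big(\frac1{A_\alpha(Q)}\int_Q g^r\,dA_\alpha\Big)^{1/r},\qquad \langle g\rangle_Q=\langle g\rangle_{Q,1}.
$$
We read $|f|^0$ as $1$.

A \emph{dyadic grid} is a nested family of intervals made up, for each $k\in\Z$, of a partition of $\R$ into intervals of length $2^k$. As in \cite{HLSW}, we fix three grids $\calD^1,\calD^2,\calD^3$ such that
\begin{equation}\label{cover}
\text{every bounded interval $J$ lies in some $I\in\calD^1\cup\calD^2\cup\calD^3$ with $|I|\le3|J|$.}
\end{equation}
The well-known choice is $\{2^k([0,1)+m+(-1)^kt):k,m\in\Z\}$ with $t=0,\frac13,\frac23$. Indeed, the left endpoints at scale $2^k$ fill the lattice $2^k\Z/3$, so one may take $\frac32|J|<2^k\le3|J|$.

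Let $\calQ$ be the family of boxes over the intervals of the three grids, counted with multiplicity. Sums over $Q$ run over $\calQ$. A compact subset of $\R^2_+$ meets only finitely many of the sets $Q^{\up}$.

\begin{lem}\label{point}
Every $z\in\R^2_+$ lies in a box $Q\in\calQ$ with $\ell(Q)\le6\im z$ such that
$$
|f(z)|^r\lesssim\langle|f|^r\rangle_Q\qquad\text{for all }f\in H(\R^2_+)\text{ and }r\ge0 .
$$
\end{lem}

\begin{proof}
Let $z=x+iy$. By \eqref{cover}, the interval $(x-y,x+y)$ is contained in a grid interval $I$ with $2y\le|I|\le6y$. The box $Q=Q_I$ contains the disc $D$ with center $z$ and radius $y/2$, and $\im w\simeq y$ on $D$. Since $|f|^r$ is subharmonic,
$$
|f(z)|^r\le\frac4{\pi y^2}\int_D|f|^r\,dA\lesssim\frac1{y^d}\int_Q|f|^r\,dA_\alpha\simeq\langle|f|^r\rangle_Q .\qedhere
$$
\end{proof}

For $z\in Q$, let $h_Q(z)=\im z/\ell(Q)$. Integrating in $\im z$ gives the first of the following two facts. The second holds because $z$ lies in at most three boxes of each side $2^k>\im z$, and in no others.
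\begin{equation}\label{two}
\big\langle h_Q^{-(\alpha+1)/2}\big\rangle_Q=2,\qquad\qquad
\sum_{Q\ni z}h_Q(z)^\varepsilon\le\frac3{1-2^{-\varepsilon}}\quad(\varepsilon>0).
\end{equation}

\begin{lem}\label{hardy}
If $0<r<p<\infty$ and $f$ is measurable, then
$$
\sum_QA_\alpha(Q)\langle|f|\rangle_{Q,r}^p\lesssim\|f\|_{p,\alpha}^p .
$$
\end{lem}

\begin{proof}
Define $\varepsilon>0$ by $\varepsilon r/(p-r)=(\alpha+1)/2$. H\"older's inequality with exponents $p/r$ and $p/(p-r)$, and the first part of \eqref{two}, give
$$
\langle|f|\rangle_{Q,r}^p\le\big\langle|f|^ph_Q^\varepsilon\big\rangle_Q\,\big\langle h_Q^{-\varepsilon r/(p-r)}\big\rangle_Q^{(p-r)/r}\lesssim\frac1{A_\alpha(Q)}\int_Q|f|^ph_Q^\varepsilon\,dA_\alpha .
$$
Multiply by $A_\alpha(Q)$, sum over $Q$, and apply the second part of \eqref{two} under the integral sign.
\end{proof}

\section{Carleson embedding}

From now on $0<p\le q<\infty$. For a real number $0<N\le q$ and for $\gamma\ge1$, put
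$$
P_Q(f)=\langle|f|^N\rangle_Q\,\langle|f|^{q-N}\rangle_{Q,\gamma}.
$$

\begin{prop}\label{embed}
Let $f\in H(\R^2_+)$. For every positive Borel measure $\mu$ on $\R^2_+$,
\begin{equation}\label{lower}
\int_{\R^2_+}|f|^q\,d\mu\lesssim\sum_Q\mu(Q)P_Q(f),
\end{equation}
with a constant independent of $\mu$. If $\max\{N,\gamma(q-N)\}<p$, then
\begin{equation}\label{upper}
\sum_QA_\alpha(Q)^{q/p}P_Q(f)\lesssim\|f\|_{p,\alpha}^q .
\end{equation}
\end{prop}

\begin{proof}
Given $z$, take the box $Q$ of Lemma \ref{point} and use the exponents $N$ and $\gamma(q-N)$. This gives
\begin{equation}\label{pointwise}
|f(z)|^q=|f(z)|^N\big(|f(z)|^{\gamma(q-N)}\big)^{1/\gamma}\lesssim P_Q(f).
\end{equation}
Hence $|f|^q\lesssim\sum_QP_Q(f)\one_Q$ everywhere, and \eqref{lower} follows by integration.

Now let $r=\max\{N,\gamma(q-N)\}<p$. Jensen's inequality gives $P_Q(f)\le\langle|f|\rangle_{Q,r}^q$. As $q/p\ge1$, the left side of \eqref{upper} is therefore at most
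$$
\Big(\sum_QA_\alpha(Q)\langle|f|\rangle_{Q,r}^p\Big)^{q/p},
$$
and Lemma \ref{hardy} applies.
\end{proof}

We need two more standard facts. Call $\{f_m\}$ a \emph{null sequence} if it is bounded in $A^p_\alpha$ and tends to $0$ uniformly on compact sets.

\begin{lem}\label{test}
The functions $k_Q(z)=\ell(Q)^{d/p}(z-\overline{a_Q})^{-2d/p}$ satisfy $\|k_Q\|_{p,\alpha}\simeq1$, and $|k_Q|^p\gtrsim A_\alpha(Q)^{-1}$ on $Q$. Along any sequence of distinct boxes of $\calQ$ they form a null sequence.
\end{lem}

\begin{proof}
A translation and a dilation give $\|k_Q\|_{p,\alpha}^p=\int_{\R^2_+}|z+i|^{-2d}dA_\alpha<\infty$. The lower bound holds because $|z-\overline{a_Q}|\le3\ell(Q)$ on $Q$. Finally,
$$
|k_Q(z)|^{p/d}\le\min\Big\{\frac{\ell(Q)}{(\im z)^2},\ \frac1{|z-\overline{a_Q}|}\Big\},
$$
and for each $c>0$ only finitely many boxes have both $\ell(Q)\ge c$ and $|a_Q|\le1/c$.
\end{proof}

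\begin{lem}[cf.\ {\cite[Proposition 3.11]{CM}}]\label{crit}
A bounded operator $W_{u,\varphi}:A^p_\alpha\to A^q_\alpha$ is compact if and only if $\|W_{u,\varphi}f_m\|_{q,\alpha}\to0$ for every null sequence $\{f_m\}$.
\end{lem}

\begin{proof}
By Lemma \ref{point}, bounded sets in these spaces are locally uniformly bounded, and norm convergence implies pointwise convergence. If $\{f_m\}$ is null, then $W_{u,\varphi}f_m\to0$ pointwise, so $0$ is the only possible norm limit of a subsequence. This proves necessity. Conversely, by Montel's theorem and Fatou's lemma, a bounded sequence in $A^p_\alpha$ has a subsequence $\{f_m\}$ converging locally uniformly to some $f\in A^p_\alpha$. Apply the hypothesis to $\{f_m-f\}$.
\end{proof}

\section{Sparse domination of weighted composition operators}

Let $u\in H(\R^2_+)$, let $\varphi$ be a holomorphic self-map of $\R^2_+$, and write $W=W_{u,\varphi}$. Define
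$$
\mu(E)=\int_{\varphi^{-1}(E)}|u|^q\,dA_\alpha,\qquad\rho(Q)=\frac{\mu(Q)}{A_\alpha(Q)^{q/p}} .
$$
Then $\|Wf\|_{q,\alpha}^q=\int|f|^q\,d\mu$, and Lemma \ref{test} gives
\begin{equation}\label{rho}
\rho(Q)\lesssim\|Wk_Q\|_{q,\alpha}^q .
\end{equation}

\subsection{Boundedness}
For $0<N\le q$, consider the sparse form
$$
S_N(f)=\sum_{i=1}^3\sum_{I\in\calD^i}A_\alpha(Q_I)^{q/p}\langle|f|^N\rangle_{Q_I}\langle|f|^{q-N}\rangle_{Q_I}.
$$
The following is the main theorem. Its condition (iii) is the classical Carleson condition, which we obtain along the way.

\begin{thm}\label{main}
Let $0<p\le q<\infty$ and $\alpha>-1$. Let $\calN\subset(0,q]$ be a finite set containing some $N_0$ with $\max\{N_0,q-N_0\}<p$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $W:A^p_\alpha\to A^q_\alpha$ is bounded.
\item[(ii)] $\|Wf\|_{q,\alpha}^q\lesssim\inf_{N\in\calN}S_N(f)$ for all $f\in A^p_\alpha$.
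\item[(iii)] $\sup_Q\rho(Q)<\infty$.
\end{enumerate}
The implications {\rm(i)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(ii)} do not require $N_0$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii). This follows from \eqref{rho}, since $\|k_Q\|_{p,\alpha}\simeq1$.

(iii)$\Rightarrow$(ii). For each $N\in\calN$, estimate \eqref{lower} with $\gamma=1$ gives $\|Wf\|_{q,\alpha}^q\lesssim(\sup_Q\rho(Q))\,S_N(f)$.

(ii)$\Rightarrow$(i). Estimate \eqref{upper} with $\gamma=1$ gives $S_{N_0}(f)\lesssim\|f\|_{p,\alpha}^q$.
\end{proof}

\begin{rem}
For $p=q>1$, take $\calN=\{N\in\N:1\le N\le q\}$ and $N_0=1$. This is \cite[Theorem 4.4]{HLSW}, apart from the case $q=1$ discussed in Section 6. For $p<q$, take $\calN=\{N\in\N:1\le N<p<q<p+N\}$, assumed nonempty, and let $N_0$ be any of its elements. This is \cite[Theorem 4.5]{HLSW}.

When $p=q$, even the test functions are unnecessary. Proposition \ref{embed} with $\mu=A_\alpha$ shows that $S_N(f)\simeq\|f\|_{q,\alpha}^q$ for $0<N<q$ and that $S_q(f)\gtrsim\|f\|_{q,\alpha}^q$. So (i) and (ii) are the same inequality.
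\end{rem}

\subsection{Compactness}
Let $K_1\subset K_2\subset\cdots$ be compact sets whose union is $\R^2_+$. For $0<N\le q$ and $\gamma>1$, define the tails
$$
R_j(f)=\sum_{Q:\,Q^{\up}\cap K_j=\emptyset}\mu(Q)^{1/\gamma'}A_\alpha(Q)^{q/(p\gamma)}\langle|f|^N\rangle_Q\langle|f|^{q-N}\rangle_{Q,\gamma}.
$$
The general term equals $\rho(Q)^{1/\gamma'}A_\alpha(Q)^{q/p}P_Q(f)$.

\begin{thm}\label{compact}
Let $0<p\le q<\infty$ and $\alpha>-1$, and suppose that $W:A^p_\alpha\to A^q_\alpha$ is bounded. If $\max\{N,\gamma(q-N)\}<p$, then the following are equivalent.
\begin{enumerate}
\item[(i)] $W$ is compact.
\item[(ii)] $\lim_{j\to\infty}\sup_mR_j(f_m)=0$ for every null sequence $\{f_m\}$.
\item[(iii)] For each $\eta>0$, only finitely many $Q\in\calQ$ have $\rho(Q)>\eta$.
\end{enumerate}
The implication {\rm(ii)}$\Rightarrow${\rm(i)} holds for all $0<N\le q$ and $\gamma>1$.
\end{thm}

For $p=q$ the hypothesis reads $N<q$ and $1<\gamma<q/(q-N)$. This is the range of \cite[Theorem 4.6]{HLSW} without the endpoint $N=q$.

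\begin{proof}
(i)$\Rightarrow$(iii). By \eqref{rho} and Lemmas \ref{test} and \ref{crit}, $\rho(Q)\to0$ along every sequence of distinct boxes.

(iii)$\Rightarrow$(ii). Let $\eta>0$. For large $j$, the set $K_j$ meets $Q^{\up}$ for each of the finitely many boxes with $\rho(Q)>\eta$. For such $j$, estimate \eqref{upper} gives $R_j(f_m)\lesssim\eta^{1/\gamma'}\|f_m\|_{p,\alpha}^q$.

(ii)$\Rightarrow$(i). Let $\{f_m\}$ be a null sequence and fix $j$. The family $\calF$ of boxes with $Q^{\up}\cap K_j\ne\emptyset$ is finite, and $\rho$ is bounded by \eqref{rho}. Hence
$$
L=\bigcup_{Q\in\calF}\{z\in Q:\ell(Q)\le6\im z\}
$$
is relatively compact in $\R^2_+$, and $\mu(L)<\infty$. If $z\notin L$, the box in \eqref{pointwise} does not belong to $\calF$. Integrating, and using $\rho\lesssim\rho^{1/\gamma'}$, we obtain
$$
\|Wf_m\|_{q,\alpha}^q\lesssim\mu(L)\sup_L|f_m|^q+\sum_{Q\notin\calF}\mu(Q)P_Q(f_m)\lesssim\mu(L)\sup_L|f_m|^q+R_j(f_m).
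$$
The constants do not depend on $j$ or $m$. Let $m\to\infty$, then $j\to\infty$, and apply Lemma \ref{crit}.
\end{proof}

\subsection{Weighted estimates}
For a measurable $\omega\ge0$, the characteristic introduced in \cite{HLSW} is
$$
[\omega]=\sup_{\zeta\in\R^2_+}\int_{\R^2_+}\frac{|u(z)|^q\omega(z)}{|\bar\zeta-\varphi(z)|^{d}}\,dA_\alpha(z).
$$
The next result is \cite[Theorem 4.9]{HLSW} without the restrictions $q>1$ and $s<q'$.

\begin{thm}\label{weighted}
Let $0<q<\infty$ and $1<s<\infty$. If $W$ is bounded on $A^q_\alpha$ and $[\omega^{s'}]<\infty$, then
$$
\int_{\R^2_+}|Wf|^q\omega\,dA_\alpha\lesssim[\omega^{s'}]^{1/s'}\|f\|_{q,\alpha}^q\qquad(f\in A^q_\alpha),
$$
with a constant independent of $\omega$. Moreover, $\nu(E)=\int_{\varphi^{-1}(E)}|u|^q\omega\,dA_\alpha$ is a Carleson measure, that is, $\nu(Q_J)\lesssim A_\alpha(Q_J)$ for all intervals $J$.
\end{thm}

\begin{proof}
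If $\varphi(z)\in Q$, then $|\overline{a_Q}-\varphi(z)|^d\lesssim A_\alpha(Q)$. So H\"older's inequality, \eqref{rho} with $p=q$, and the choice $\zeta=a_Q$ give
$$
\nu(Q)\le\mu(Q)^{1/s}\Big(\int_{\varphi^{-1}(Q)}|u|^q\omega^{s'}dA_\alpha\Big)^{1/s'}\lesssim[\omega^{s'}]^{1/s'}A_\alpha(Q)\qquad(Q\in\calQ).
$$
By \eqref{cover}, this extends to every box $Q_J$. The left side of the asserted estimate is $\int|f|^qd\nu$. Now apply Proposition \ref{embed} to $\nu$, with $p=q$, $N=q/2$ and $\gamma=1$.
\end{proof}

\section{Unit ball analog}

Let $\B$ be the unit ball of $\C^n$ and $\SSS$ its boundary. Let $dV_\alpha$ be the probability measure proportional to $(1-|z|^2)^\alpha dV$. In this section $d=n+1+\alpha$ and $\delta(z)=1-|z|$. For $\xi\in\SSS$, put $T(\xi,h)=\{w\in\B:|1-\langle w,\xi\rangle|<h\}$. Then $V_\alpha(T(\xi,h))\simeq h^d$ for $0<h\le2$.

The forms in \cite{HLSW} are built from the dyadic tents of \cite[Section 2]{RTW}, which come from \cite{ARS,HK}. We recall their definition. One fixes $\theta>0$ and $M$ dyadic grids on $\SSS$. Generation $k\ge1$ of each grid is a finite Borel partition of $\SSS$. Each of its cells $S$ has a center $\xi_S$ with
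$$
\{\zeta\in\SSS:|1-\langle\zeta,\xi_S\rangle|<ce^{-2k\theta}\}\subset S\subset\{\zeta\in\SSS:|1-\langle\zeta,\xi_S\rangle|<Ce^{-2k\theta}\}.
$$
The tent over $S$ and its upper Whitney box are
$$
Q=\{t\zeta:\zeta\in S,\ \tanh k\theta\le t<1\},\qquad Q^{\up}=\{z\in Q:|z|<\tanh((k+1)\theta)\}.
$$
Put $\ell(Q)=1-\tanh k\theta\simeq e^{-2k\theta}$ and $a_Q=(1-\ell(Q))\xi_S$. Generation $0$ has the single tent $Q=\B$, with $\ell(Q)=1$ and $a_Q=0$. Let $\calQ$ be the family of all these tents. The grids are chosen, as in \cite{RTW}, so that
\begin{equation}\label{coverball}
\text{for $0<h\le1$, every $T(\xi,h)$ lies in some $Q\in\calQ$ with $\ell(Q)\simeq h$.}
\end{equation}

\begin{thm}
Theorems \ref{main}, \ref{compact} and \ref{weighted} hold on $\B$, with $V_\alpha$ in place of $A_\alpha$, with all sums taken over the tents in $\calQ$, and with $|1-\langle\zeta,\varphi(z)\rangle|$ in place of $|\bar\zeta-\varphi(z)|$.
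\end{thm}

\begin{proof}
We only have to check \eqref{two} and Lemmas \ref{point} and \ref{test} on $\B$, up to constants and with $\delta(z)$ in place of $\im z$.

A cell $S$ has surface measure $\simeq\ell(Q)^n$. Polar coordinates therefore give $V_\alpha(Q)\simeq\ell(Q)^d$ and $\langle h_Q^{-(\alpha+1)/2}\rangle_Q\simeq1$, where $h_Q=\delta/\ell(Q)$. A point $z$ lies in at most $M$ tents of each generation, and only in tents with $\ell(Q)\ge\delta(z)$. Thus $\sum_{Q\ni z}h_Q(z)^\varepsilon\lesssim1$, which completes \eqref{two}.

Let $D$ be the Bergman ball of radius $1$ about $z=|z|\xi$. By \cite[Lemmas 2.20 and 2.24]{Zhu}, for $r>0$,
$$
|1-\langle w,z\rangle|\simeq\delta(z)\quad(w\in D),\qquad|f(z)|^r\lesssim\delta(z)^{-d}\int_D|f|^r\,dV_\alpha .
$$
The first estimate gives $D\subset T(\xi,h)$ with $h\simeq\delta(z)$. So $D$ lies in a tent $Q$ with $\ell(Q)\simeq\delta(z)$, by \eqref{coverball} if $h\le1$, and with $Q=\B$ otherwise. The second estimate now gives Lemma \ref{point}, with another constant in place of $6$.

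Finally, let $k_Q(z)=\ell(Q)^{d/p}(1-\langle z,a_Q\rangle)^{-2d/p}$. The standard identity
$$
\int_\B|1-\langle z,a\rangle|^{-2d}\,dV_\alpha(z)=(1-|a|^2)^{-d}
$$
gives $\|k_Q\|_{p,\alpha}\simeq1$. For $z=t\zeta$ in a tent $Q\ne\B$,
$$
|1-\langle z,a_Q\rangle|\le\delta(z)+\ell(Q)+|1-\langle\zeta,\xi_S\rangle|\lesssim\ell(Q),
$$
and this bound is trivial for $Q=\B$. It yields the lower bound for $k_Q$ on $Q$, and also the kernel estimate used in Theorem \ref{weighted}. Each generation is finite. Hence a compact set meets only finitely many $Q^{\up}$, and $\ell(Q)\to0$ along distinct tents, so that the $k_Q$ form a null sequence. This proves Lemma \ref{test}, and the remaining proofs apply without change.
\end{proof}

\section{Further remarks}

The examples below are not used in the proofs. They show that the two implications left out above are false. In all of them $p=q=N$, so that $A_\alpha(Q)P_Q(f)=\int_Q|f|^qdA_\alpha$, and likewise on $\B$.

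\begin{enumerate}
\item[(a)] \emph{Boundedness for $q=1$.} The only integer available is $N=1$. Every point of $\R^2_+$ lies in infinitely many boxes, so $S_1(f)=\infty$ for every $f\ne0$. The sparse inequality thus holds for all $u$ and $\varphi$, including the unbounded operator of multiplication by $z$.

On $\B$, counting the tents that contain a point gives $S_1(f)\simeq\int_\B|f|\log(e/\delta)\,dV_\alpha$. Multiplication by $\log(1-z_1)$ therefore satisfies the sparse inequality. It is unbounded on $A^1_\alpha(\B)$, because its symbol is unbounded.

If one reads the sparse inequality as also asserting that $Wf\in A^1_\alpha$ for all $f\in A^1_\alpha$, then boundedness does follow, from the closed graph theorem alone.

\smallskip

\item[(b)] \emph{Compactness for $N=q$ on $\R^2_+$.} With principal branches, $g(w)=1/\log\log w$ is holomorphic and bounded on $\operatorname{Re}w>10$, and $|g(w)|\simeq1/\log\log|w|$. Take $\varphi(z)=z+i$ and $u(z)=g(10-iz)$.

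If $\ell(Q)\le1$, then $\rho(Q)=0$. Otherwise $\varphi^{-1}(Q)\subset Q$, so $\rho(Q)\le\langle|u|^q\rangle_Q$. Since $u$ is bounded and tends to $0$ at infinity, condition (iii) holds in both Theorems \ref{main} and \ref{compact}. Those theorems, used with the exponent $q/2$ in place of $N$ and with $\gamma=3/2$, show that $W$ is compact.

For $k\ge1$, let $Q_k$ be the box over the interval of $\calD^1$ that contains $0$ and has length $2^k$. The set $\varphi^{-1}(Q_k)$ contains the lower half of $Q_k$, so $\rho(Q_k)\gtrsim(\log(k+2))^{-q}$. For $0\ne f\in A^q_\alpha$ and any $j$ and $\gamma>1$, we get, with $k_j$ large enough,
$$
R_j(f)\gtrsim\Big(\int_{Q_1}|f|^q\,dA_\alpha\Big)\sum_{k\ge k_j}(\log(k+2))^{-q/\gamma'}=\infty .
$$
So condition (ii) of Theorem \ref{compact} fails for the null sequence $f_m=f/m$.

\smallskip

\item[(c)] \emph{Compactness for $N=q$ on $\B$.} Let $e=(1,0,\dots,0)$, $\varphi(z)=(z+e)/2$ and $u(z)=g(20/(1-z_1))$. Suppose that $\varphi(z)$ lies in the tent $Q$ over $S$. The identity $1-|\varphi(z)|^2=\frac12(1-|z|^2)+\frac14|z-e|^2$ gives $|z-e|^2\lesssim\ell(Q)$. Also $|\langle z,\xi_S\rangle-b|\lesssim\ell(Q)$, where $b=2-\langle e,\xi_S\rangle$ has $|b|\ge1$. Hence $z\in T(b\xi_S/|b|,C\ell(Q))$. It follows that
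$$
\rho(Q)\lesssim\sup\{|u(z)|^q:|z-e|^2\le C\ell(Q)\}\to0\quad\text{as }\ell(Q)\to0,
$$
so $W$ is compact, as in (b).

By \eqref{coverball}, choose tents $Q_k\supset T(e,2^{-k})$ with $\ell(Q_k)\simeq2^{-k}$. Each tent occurs boundedly often in this sequence. The set $\varphi^{-1}(Q_k)$ contains $T(e,2^{-k})\setminus T(e,c2^{-k})$, which has measure $\simeq2^{-kd}$ for small fixed $c$. Thus $\rho(Q_k)\gtrsim(\log(k+2))^{-q}$. The null sequence $f_m=2^{-md/q}(1-(1-2^{-m})z_1)^{-2d/q}$ satisfies $\int_{Q_k}|f_m|^qdV_\alpha\gtrsim1$ for $k\le m$. Therefore $\sup_mR_j(f_m)=\infty$ for every $j$.
\end{enumerate}

\end{document}
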